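# Dark spherical multi-shell solitons in three-dimensional Bose-Einstein condensates: Stability for any number of shells

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the radial states of the three-dimensional Gross-Pitaevskii equation in an isotropic harmonic trap that carry $n$ concentric dark shells. The single shell was found numerically to be stable near the linear limit. We prove that the $n$-shell state is spectrally stable near its linear limit for every $n$. The result covers all radial and non-radial perturbations and both signs of the interaction. The linear spectrum contains of order $n^2$ resonances between modes of opposite energy sign, and none of them produces an instability. The proof splits each relevant overlap integral exactly into a contribution from the trap center and one from the bulk, and exhibits a cancellation among the bulk terms.

## I. Introduction

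Dark solitons are among the basic excitations of repulsive atomic Bose-Einstein condensates [1]. In an isotropic three-dimensional (3D) trap their nodal surface can close into a sphere, and several spheres can be nested. Such states were constructed in a spherical box in Ref. [2], and transient shells have been observed experimentally [3].

Wang, Kevrekidis, Carretero-González and Frantzeskakis [4] computed the Bogolyubov-de Gennes (BdG) spectrum of the single dark spherical shell in a harmonic trap. Their main conclusion, supported by numerics and degenerate perturbation theory, is that it is stable from the linear limit $\mu=7/2$ up to $\mu\approx4.85$. They proposed states with other numbers of radial nodes as a subject for further study.

Related settings suggest that extra nodes should destroy this stability. In 1D, Zezyulin, Alfimov, Konotop and Pérez-García [5] found the small-amplitude states with two to six nodes to be unstable. In 2D, Herring *et al.* [6] found the ring states with one or more nodes to be unstable even near the linear limit. The 3D ring dark soliton is also unstable at onset [7]. Ficek [8] examined low-lying radial states in higher dimensions, and found the first excited state to be unstable in dimension five. Near the linear limit, the source of instability is the equidistant oscillator spectrum, which puts modes of positive and negative energy in exact resonance.

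The purpose of this work is to show that for spherical shells in 3D all these resonances are harmless, whatever the number of shells. The reduction to $2\times2$ matrices is the standard one of Refs. [4,5,9]. The new ingredient is a family of inequalities that decides all these matrices at once. No numerical computation is used.

The presentation is organized as follows. Section II states the theorem and reduces it to the inequalities. Section III analyzes the overlap integrals, and Sec. IV proves the inequalities in each angular sector. Section V contains conclusions and open problems. One technical estimate is proved in the Appendix.

## II. Model and Analytical Setup

### A. The Gross-Pitaevskii equation

We consider
$$i\psi_t=H\psi+s|\psi|^2\psi-\mu\psi,\qquad H=-\tfrac12\nabla^2+\tfrac12r^2,$$
on $\mathbb R^3$, with $s=1$ (repulsive) or $s=-1$ (attractive). The eigenfunctions of $H$ are $r^{-1}v_{L,\ell}(r)Y$, where $Y$ is a spherical harmonic of degree $\ell$ and
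$$v_{L,\ell}=(-1)^p\sqrt{\frac{2\,p!}{\Gamma(p+\alpha+1)}}\;r^{\ell+1}e^{-r^2/2}\,\mathrm L_p^{(\alpha)}(r^2),\qquad \alpha=\ell+\tfrac12,\quad L=2p+\ell+1 .$$
The eigenvalue is $\nu_L=L+\frac12$. Let $h_L$ be the Hermite functions, normalized in $L^2(0,\infty)$ and positive for large $r$. Then $v_{L,0}=h_L$ for odd $L$. Integrals without limits run over $(0,\infty)$.

Fix $n\ge1$ and put $N=2n+1$ and $\nu=\nu_N$. The eigenvalue $\nu$ is simple among radial functions. The implicit function theorem, applied in the domain of $H$ (which embeds in $L^\infty$), gives a smooth branch of real radial stationary states
$$\phi=\sqrt\epsilon\,\big(h_N/r+O(\epsilon)\big),\qquad \mu=\nu+s\epsilon g+O(\epsilon^2),\qquad g=\int h_N^4\,r^{-2}dr .$$
The function $\phi$ is the $(n+1)$-th radial eigenfunction of $H+s\phi^2$, so it has exactly $n$ nodal spheres. Perturbations $f_+e^{-i\Omega t}+f_-^*e^{i\Omega^*t}$ are governed by the BdG operator
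$$\mathcal L=\begin{pmatrix}H-\mu+2s\phi^2&s\phi^2\\-s\phi^2&-(H-\mu+2s\phi^2)\end{pmatrix}\quad\text{on }L^2(\mathbb R^3;\mathbb C^2).$$

**Theorem.** *For every $n\ge1$ and $s=\pm1$ there is $\epsilon_n>0$ such that, for $0<\epsilon<\epsilon_n$, the spectrum of $\mathcal L$ is real. All nonzero eigenvalues are semisimple. The eigenvalue zero has algebraic multiplicity two and is due to phase invariance.*

### B. The linear stability problem: resonant pairs

For an integer $K\ge0$ put $P=N+K$ and $Q=N-K$. Call $(\ell,K)$ *resonant* if $\ell\equiv K \pmod 2$ and $Q\ge\ell+1$. For such a pair, write $v_L=v_{L,\ell}$ and define
$$A_+=\int\frac{h_N^2v_P^2}{r^2}dr,\qquad A_-=\int\frac{h_N^2v_Q^2}{r^2}dr,\qquad B=\int\frac{h_N^2v_Pv_Q}{r^2}dr .$$

**Proposition.** *For every $n\geq1$ and every resonant pair other than $(0,0)$ and $(1,1)$,*
$$A_++A_--g>|B|\quad(\ell=0),\qquad\qquad g-A_+-A_->|B|\quad(\ell\ge1).$$

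*Proof of the Theorem, given the Proposition.* The operator $\mathcal L_0=\mathrm{diag}(H-\nu,\nu-H)$ is self-adjoint, with compact resolvent and integer spectrum, and $\|\mathcal L-\mathcal L_0\|=O(\epsilon)$. Hence the spectrum of $\mathcal L$ consists of finite clusters within $O(\epsilon)$ of the integers $K$. Their Riesz projections are $O(\epsilon)$-close to those of $\mathcal L_0$, uniformly in $K$. Exchanging the two components sends $\Omega$ to $-\Omega$, so we may take $K\ge0$. Note that $\mathcal L$ is symmetric for the Krein form $\|f_+\|^2-\|f_-\|^2$.

For $K\ge N$ the unperturbed eigenspace has $f_-=0$. The Krein form is therefore positive definite on the perturbed spectral subspace, and the cluster is real and semisimple.

The clusters with $0\le K<N$ involve finitely many spherical harmonics. For each harmonic, the radial operator has real coefficients, so its spectrum is symmetric under conjugation. If $(\ell,K)$ is not resonant, the cluster contains at most one eigenvalue for this harmonic, which must be real. If it is resonant, there are two, and first-order perturbation theory [10] gives the matrix
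$$s\begin{pmatrix}2A_+-g&B\\-B&g-2A_-\end{pmatrix}.$$
The two eigenvalues are thus
$$\Omega=K+s\epsilon\Big[A_+-A_-\pm\sqrt{(A_++A_--g)^2-B^2}\Big]+o(\epsilon).$$
By the Proposition their real parts differ, so both are real and simple. For $K=0$ they are also nonzero.

The two excluded pairs are fixed by symmetry. For $(0,0)$, the two-dimensional subspace is the generalized kernel, spanned by $(\phi,-\phi)$ and $(\partial_\mu\phi,\partial_\mu\phi)$. For $(1,1)$, it contains the exact dipole mode $f_\pm=\pm x_i\phi-\partial_i\phi$, with $\Omega=1$. The other eigenvalue is then real too. The dipole mode has Krein form $2\|\phi\|^2\neq0$, so it has an invariant complement. ∎

## III. Core and bulk parts of the overlap integrals

We use the notation
$$x=\frac K\nu,\qquad z=\frac{K^2}{2\nu},\qquad u=\frac1{\sqrt2\,\pi^2\nu^{3/2}},\qquad c_j=4^{-j}\binom{2j}j,\qquad b=\frac{\tau-1}{\tau+1}.$$
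The Hermite and Laguerre generating functions and Mehler's formula can be found in Ref. [11].

### A. An exact splitting

Define
$$\mathcal I_L[F]=\frac2{\pi^{3/2}}\int_1^\infty\frac{F\,d\tau}{\tau^{L+1}\sqrt{\tau^2-1}},\qquad m_L=\mathcal I_L[1]=\frac{\Gamma(\frac{L+1}2)}{\pi\,\Gamma(\frac L2+1)} .$$
Then $m_{L-1}m_L=2/(\pi^2L)$ and $m_{L+2}/m_L=(L+1)/(L+2)$. Under $L\to L+2$, the quantity $\nu_Lm_L^2$ increases and $(\nu_L^2+\frac14)m_L^4$ decreases. Their limits give
$$1-\frac1{16\nu_L^2}\le\frac{\pi\sqrt{\nu_L}}{\sqrt2}\,m_L\le1 .\tag{1}$$

**Lemma 1.** *Let $F$ be $e^{-r^2}$ times an even polynomial of degree at most $2L$, and let $G(b)=\int e^{br^2}F\,dr$. Then $\int h_L^2F\,dr=\mathcal I_L[G]$.*

*Proof.* Mehler's formula reads $\sum_L\tau^Lh_L^2=2e^{br^2}/\sqrt{\pi(1-\tau^2)}$. Gaussian integration gives $G=\sqrt{1+\tau}\,\Pi(\tau)$, with $\Pi$ a polynomial of degree at most $L$. For $0\le i\le L$, the coefficient of $\tau^L$ in $\tau^i/\sqrt{1-\tau}$ is $c_{L-i}=\pi^{-1}\int_1^\infty\tau^{i-L-1}(\tau-1)^{-1/2}d\tau$. Summing over the monomials of $\Pi$ proves the claim. ∎

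Put $M^\ell_{PQ}(b)=\int e^{br^2}v_Pv_Q\,dr$. Let $M_{PQ}$ be the same integral for $h_Ph_Q$, and let $M_L=M_{LL}$. Define $\mathcal T_L[M]=\mathcal I_L\big[\int_0^bM\big]$. For any two levels $P\ge Q$ with $P+Q\le2L$, Lemma 1 gives
$$\int\frac{h_L^2v_Pv_Q}{r^2}dr=m_L\,C^\ell_{PQ}+\mathcal T_L[M^\ell_{PQ}],\qquad C^\ell_{PQ}=\int\frac{v_Pv_Q}{r^2}dr.\tag{2}$$
We call the two terms the *core* and the *bulk*.

Let $p\ge q$ be the Laguerre degrees of $v_P$ and $v_Q$. From $\mathrm L_p^{(\alpha)}=\sum_{i\le p}\mathrm L_i^{(\alpha-1)}$ we obtain
$$C^\ell_{PQ}=\frac{(-1)^{p-q}}\alpha\prod_{i=q+1}^p\Big(\frac i{i+\alpha}\Big)^{1/2},\qquad |C^\ell_{PQ}|\le\frac1\alpha\Big(\frac{\nu_Q}{\nu_P}\Big)^{\alpha/2}\quad(\ell\ge1).\tag{3}$$
The inequality follows from $\frac{k-\alpha}{k+\alpha}\le(\frac{k-1}{k+1})^\alpha$ with $k=2i+\alpha$, which holds because artanh is convex. For a resonant pair, $p-q=K$.

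The Laguerre generating function gives
$$M^\ell_{PQ}=(1-b)^{-\frac{P+Q+1}2}\sum_{k=0}^q\frac{\sqrt{p!\,q!\,\Gamma(p+\alpha+1)\Gamma(q+\alpha+1)}}{(p-k)!\,(q-k)!\,k!\,\Gamma(k+\alpha+1)}\,b^{p+q-2k}.$$
This includes the Hermite functions, with $\alpha=\pm\frac12$. For $P=Q=L$, the coefficient of $b^{2i}$ in the sum is $(2^ii!)^{-2}\prod_{k<i}[(L-2k-\frac12)^2-\alpha^2]$. It increases with $L$ and decreases with $\alpha^2$. Also, $\Gamma(y+k)\Gamma(y-k)/\Gamma(y)^2$ decreases with $y>k$. Comparing coefficients, we obtain for $0\le b<1$
$$0\le M^\ell_{LL}\le M_L,\qquad M_{L-1}\le(1-b)M_L,\qquad 0\le M^\ell_{PQ}\le M^\ell_{NN}\quad(K\text{ even}).\tag{4}$$

The Hermite generating function is
$$\sum_{P,Q}\frac{t^Pt'^Q}{\sqrt{P!\,Q!}}M_{PQ}=\sqrt{\tfrac{1+\tau}2}\,\exp\Big[tt'+\tfrac{\tau-1}4(t+t')^2\Big],$$
where the sum is over $P+Q$ even. It gives a second expansion, valid for all integers $N\ge K\ge0$:
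$$M_{PQ}=\rho\sqrt{\tfrac{1+\tau}2}\sum_{j=0}^N\binom Njc_jR_j(\tau-1)^j,\qquad R_j=\frac{j!^2}{(j+K)!\,(j-K)!},\quad\rho=R_N^{-1/2}.\tag{5}$$
Here $R_j=0$ for $j<K$.

### B. The diagonal bulk terms

Set $T_0=\mathcal T_N[M_N]$, $T_+=\mathcal T_P[M_N]$ and $T_-=\mathcal T_N[M_Q]$. Define also
$$\chi(\xi)=\frac1{\cosh\xi\sqrt{\sinh\xi}},\qquad\kappa(\xi)=1-e^{-2K\xi},\qquad S=2\int\kappa\chi^2d\xi .$$
As a function of $K$, $S$ is concave, vanishes at $0$, and equals $16-4\pi$ at $K=2$. Hence $S\le1.72K$ for $K\ge2$.

**Lemma 2.** *We have $0\le T_\pm\le T_0\le u\,\mathrm{arsinh}(8\nu)$, and*
$$u(S-3x)\le2T_0-T_+-T_-\le uS .$$

*Proof.* Equation (5) with $K=0$ can be written as
$$M_L=\sqrt{\tfrac{1+\tau}2}\;\frac1\pi\int_1^\tau\frac{\lambda^L\,d\lambda}{\sqrt{(\lambda-1)(\tau-\lambda)}} .$$
Integrate over $b$, using
$$\int_\lambda^\tau\frac{d\sigma}{(1+\sigma)^{3/2}\sqrt{\sigma-\lambda}}=\frac2{1+\lambda}\sqrt{\frac{\tau-\lambda}{1+\tau}} .$$
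With $\lambda=e^{2\xi}$, $\tau=e^{2\eta}$ and $\eta=\xi+t$, this gives
$$\mathcal I_{L'}\Big[F(\tau)\int_0^bM_L\Big]=\frac4{\pi^{5/2}}\iint e^{2\nu_L\xi-2\nu_{L'}\eta}\sqrt{\sinh t}\,\chi(\xi)\chi(\eta)F(e^{2\eta})\,d\xi\,dt .\tag{6}$$
So $T_0$ carries the exponential $e^{-2\nu t}$, while $T_+$ and $T_-$ carry the additional factors $e^{-2K\eta}$ and $e^{-2K\xi}$. The measure $4\pi^{-5/2}e^{-2\nu t}\sqrt t\,dt$ has mass $u$. After normalization, the means of $t$ and $1/t$ are $3/(4\nu)$ and $4\nu$.

For the lower bound, note that $\kappa\chi^2$ is decreasing and at most $2K$. The arithmetic-geometric mean inequality gives
$$[\kappa(\xi)+\kappa(\eta)]\chi(\xi)\chi(\eta)\ge2\kappa(\eta)\chi(\eta)^2 .$$
The $\xi$-integral is therefore at least $S-4Kt$. Now use $\sinh t\ge t$ and average over $t$.

For the upper bounds, put $\gamma=\xi+t/2$ and define $\zeta\le\gamma$ by $\cosh\gamma=\cosh(t/2)\cosh\zeta$. Then
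$$\frac{d\xi}{\sqrt{\sinh\xi\sinh\eta}}=\frac{d\zeta}{\sinh\gamma},\qquad\cosh\xi\cosh\eta\ge\cosh^2\gamma,\qquad\sinh t\le t\cosh^2\frac t2 .$$
It follows that
$$\sqrt{\sinh t}\,\chi(\xi)\chi(\eta)\,d\xi\le\frac{\sqrt t\,d\zeta}{\sinh\gamma\cosh^2\zeta}.$$
Concavity gives $\kappa(\xi)+\kappa(\eta)\le2\kappa(\gamma)$, and $\kappa/\sinh$ is decreasing. This yields the bound $uS$.

Finally, $\sinh^2\gamma\ge\tanh^2\zeta+t^2/4$, so $\int d\zeta/(\sinh\gamma\cosh^2\zeta)\le\mathrm{arsinh}(2/t)$. Jensen's inequality in the variable $1/t$ gives the bound on $T_0$. ∎

### C. The off-diagonal bulk term

Write $J=j+\frac12$, $X_j=J/\nu$ and $\omega_j=\pi c_jc_{j+1}$. Define the weights $\varphi_j$ by
$$W_j:=\mathcal T_N\Big[\binom Nj\sqrt{\tfrac{1+\tau}2}\,(\tau-1)^j\Big]=\pi u\,c_{j+1}\varphi_j .$$
By Eq. (5),
$$T_0=u\sum_{j\le N}\omega_j\varphi_j,\qquad T_\times:=\mathcal T_N[M_{PQ}]=u\sum_{j\le N}\omega_j\varphi_j\,\rho R_j .\tag{7}$$

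**Lemma 3** (proved in the Appendix). *For $N\ge3$ and $0\le j\le N$,*
$$\Big(1-\frac{X_j}2\Big)\varphi_j\ge1-\frac1{4\nu}-\frac{(J+1)(J+2)}{(\nu+1)(\nu+2)},\qquad\varphi_j\le1+\frac1\nu+\frac{X_j}2+\frac{X_j^2}8 .$$

The bulk terms cancel at leading order because the integral $S$ of Lemma 2 reappears here as a sum:
$$\sum_{j\ge0}\omega_j(1-R_j)=S.\tag{8}$$
To see this, insert $\pi c_{j+1}=2\int\mathrm{sech}^{2j+3}\xi\,d\xi$ and use $\sum_jc_jR_j\,\mathrm{sech}^{2j}\xi=e^{-2K\xi}\coth\xi$.

We also need, for $K\ge1$,
$$\omega_j\le\frac1J,\qquad1-R_j\le\frac{K^2}{j+K},\tag{9}$$
$$\rho\ge1+z,\qquad\rho R_j\le\frac1\rho,\qquad1-\rho R_j\ge\Big(1-\frac{X_j}2\Big)(1-R_j)\quad(j\le N).\tag{10}$$

The first bound in (9) holds because $J\omega_j$ increases to $1$. The second follows by induction on $K$, since raising $K$ by one multiplies $R_j$ by $(j-K)/(j+K+1)$.

For (10), take $j\ge K$; the other case is trivial. The quantity
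$$-J\log R_j=2J\sum_{i=1}^K\mathrm{artanh}\frac{i-1/2}J$$
decreases with $J$ and is at least $K^2$. This gives $\log\rho\ge z$, $R_j\le R_N$ and $\rho R_j\le R_j^{1-X_j/2}$. It remains to use $R^a\le1-a+aR$ for $0\le a\le1$.

## IV. Stability in each angular sector

We now prove the Proposition. Throughout, $g=2m_N+T_0$ by Eq. (2).

### A. Radial perturbations: $\ell=0$

Here $K\ge2$ is even. Apply Eq. (2), taking $L=P$ for $A_+$:
$$A_+=2m_P+T_+,\qquad A_-=2m_N+T_-,\qquad B=2m_N\sqrt{m_P/m_Q}+T_\times>0 .$$
Therefore
$$A_++A_--g-B=2m_P\Big(1-\frac{m_N}{\sqrt{m_Pm_Q}}\Big)+(T_0-T_\times)-(2T_0-T_+-T_-).\tag{11}$$

Induction on the number of factors shows that
$$\frac{m_N^2}{m_Pm_Q}=\prod_{i=0}^{K/2-1}\Big(1-\frac{4i+2}{\nu^2-(2i+\frac12)^2}\Big)\le1-\frac{x^2}2 .$$
With (1), the first term of (11) is then at least
$$\tfrac12m_Px^2\ge\frac{3.1}{\sqrt{1+x}}\,\frac{uK^2}\nu .\tag{12}$$

By (7), (8), (10) and Lemmas 2 and 3, the remaining terms of (11) add up to at least $-u\mathcal E$, where
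$$\mathcal E=\frac S{4\nu}+\sum_{j>N}\frac{1-R_j}J+\sum_{j\le N}\frac{(J+1)(J+2)}{(\nu+1)(\nu+2)}\,\frac{1-R_j}J .$$
We have $1-R_j\le K^2/(J+2)$. For $K\ge4$ this follows from (9), and for $K=2$ from $1-R_j=4J/(J^2+2J+\frac34)$. The sum over $j>N$ is therefore at most $K^2/(\nu+1)$.

Suppose $K\ge4$. Then $1-R_j\le K^2/(J+\frac72)$. The ratio $(J+1)(J+2)/[J(J+\frac72)]$ exceeds $1$ only for $j\le3$, and the total excess is less than $\frac32$. The last sum in $\mathcal E$ is thus also at most $K^2/(\nu+1)$. Hence $\mathcal E\le2.11K^2/\nu$, while (12) exceeds $2.19\,uK^2/\nu$.

Suppose $K=2$. Then
$$\sum_{j\le N}\frac{J+1}J\le N+1+\tfrac83+\tfrac25(N-1)\le1.4(\nu+2),$$
and so
$$\mathcal E\le\frac{K^2}\nu\Big(0.22+\frac{2.4\,\nu}{\nu+1}\Big).$$
Since $(1+x)^{-1/2}\ge\nu/(\nu+1)\ge\frac79$, the bound (12) again exceeds $u\mathcal E$.

In both cases (11) is positive.

### B. Dipolar perturbations: $\ell=1$

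Here $K\ge3$ is odd and $Q\ge2$, so $\nu\ge5.5$. The raising operator gives $\sqrt{2P+2}\,v_P=\sqrt{2P}\,h_P+h_{P-1}/r$. With $y=h_{P-1}h_{Q-1}$, this implies
$$\sqrt{(P+1)(Q+1)}\,v_Pv_Q=\sqrt{PQ}\,h_Ph_Q+y-(y/2r)',\tag{13}$$
$$\sqrt{(P+1)(Q+1)}\,M^1_{PQ}=\sqrt{PQ}\,M_{PQ}+(1+b)M_{P-1,Q-1}.\tag{14}$$

Put $\theta=K/\nu_P<\frac12$ and $m_*=2\pi\nu u$. By (2)–(4),
$$A_-\le\tfrac23m_N+T_-,\qquad B=-B_0+T^1_\times,\qquad0<B_0\le\tfrac23m_N(1-2\theta)^{3/4},\tag{15}$$
where $T^1_\times=\mathcal T_N[M^1_{PQ}]$. Equations (5) and (10) give $M_{PQ}\le M_N$ and $M_{P-1,Q-1}\le M_{N-1}$. Together with (4) and (14), this shows that $0\le T^1_\times\le T_0$.

**Step 1: an upper bound for $A_+$.** Let $F=h_N^2/r^2$. Its transform is $G=\int e^{br^2}F\,dr=2+\tilde G$, with $\tilde G=\int_0^bM_N$. We claim that
$$\int e^{br^2}\frac{F'}{2r}\,dr=-\frac{4\nu}3-bG+\frac12\int_0^bG .$$
The $b$-derivatives of the two sides agree, by integration by parts. For the value at $b=0$, note that $Y=r^2F$ solves $Y'''=4(r^2-2\nu)Y'+4rY$. Dividing by $r$ and integrating gives $6\int F'r^{-1}dr=-16\nu$, as required.

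Equation (13) with $Q$ replaced by $P$ gives $(P+1)A_+=P\int h_P^2F\,dr+\int h_{P-1}^2(F+F'/2r)\,dr$. By Lemma 1 and $\tau(1-b)=1+b$,
$$(P+1)(A_+-2m_P-T_+)=-\tfrac43\nu\,m_{P-1}+\mathcal I_P[(2+\tau)b]+\mathcal I_P\Big[b\tilde G+\frac\tau2\int_0^b\tilde G\Big].$$

The Cauchy-Schwarz inequality gives $m_{P-1}^2\le m_Pm_{P-2}$, so $m_P/m_{P-1}\ge\sqrt{1-1/P}$. The middle term is therefore at most
$$\tfrac32\,\mathcal I_P[\tau-1]=\tfrac32(m_{P-1}-m_P)\le\frac{3m_{P-1}}{2(2P-1)}.$$

Since $\tilde G$ is convex and vanishes at $0$, the last term is at most $\frac54\mathcal I_N[\tau^{-2}b\tilde G]$. In (6) we have $b=\tanh\eta$ and $\sqrt{\sinh t}\,\chi(\eta)\tanh\eta\le\sqrt{t\eta}$. Also $\sqrt\eta\,e^{-4\eta}\le(8e)^{-1/2}$ and $\int\chi\,d\xi=\pi/\sqrt2$. The last term is thus at most $0.6u$.

By (1),
$$m_P\le m_*(1-\theta)^{1/2},\qquad\frac{m_{P-1}}{P+1}=\frac2{\pi^2P(P+1)m_P}\ge\frac{m_*}\nu(1-\theta)^{3/2}.$$
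Moreover $2P-1\ge2\nu(1-\theta)^{-1/2}$. Altogether,
$$A_+\le m_*\Big[2(1-\theta)^{1/2}-\tfrac43(1-\theta)^{3/2}\Big]+T_++\frac u\nu\Big[\frac{3\pi}2(1-\theta)^2+0.6\Big].\tag{16}$$

**Step 2: a lower bound for $T^1_\times$.** Drop the nonnegative term proportional to $b$ in (14) and insert (5). Since $PQ(P+1)(Q+1)\le(PQ+N)^2$,
$$T^1_\times\ge u\sum_{j\le N}\omega_j\varphi_j\rho_jR_j,\qquad\rho_j=\rho\Big(1-\frac j{PQ+N}\Big).$$
The inequalities $KQ\ge N$ and $KP\ge2\nu$ give $zPQ\ge N$, and hence $\rho_j\ge1$. Likewise $PQ+N\ge2\nu$ gives $\rho(PQ+N)\ge N(N+1)$. By (10),
$$0\le1-\rho_jR_j\le1-R_j,\qquad1-\rho_jR_j\le1-R_j-zR_j+\frac j{N(N+1)} .$$
Lemma 3 and Eq. (8) now yield
$$\frac{T_0-T^1_\times}u\le\Big(1+\frac1\nu\Big)S+\sum_{j\le N}\omega_j\Big[\frac{J(1-R_j)-K^2R_j}{2\nu}+\frac{X_j^2}8(1-R_j)+\frac j{N(N+1)}\Big].$$

By (9), $J(1-R_j)-K^2R_j\le\min(J,K^4/J)$. The three parts of the sum are therefore bounded by
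$$\frac{\min(N+1,\,2K^2)}{2\nu},\qquad\frac{N+1}{8\nu^2}\min\Big(\frac{N+1}2,\,K^2\Big),\qquad\frac1\nu .$$
Since $N+1\le\frac{12}{11}\nu$, we conclude that
$$\frac\nu u\,(T_0-T^1_\times)\le\nu S+S+1+\min(1.14K^2,\;0.62\nu).\tag{17}$$

**Step 3: the inequality $g-A_+-A_-+B>0$.** The function
$$\tfrac43-2(1-\theta)^{1/2}+\tfrac43(1-\theta)^{3/2}-\tfrac23(1-2\theta)^{3/4}$$
has a Taylor series that starts with $\theta^2$ and has nonnegative coefficients. It is therefore at least $\theta^2$. By (1), replacing $m_N$ by $m_*$ in the core terms costs at most $\pi u/(6\nu)$.

Combine (15)–(17) with Lemma 2, using $1-\theta=1/(1+x)$. The terms $\nu S$ cancel, and we are left with
$$\frac\nu u(g-A_+-A_-+B)\ge\frac{2\pi(K^2-\frac34)}{(1+x)^2}-(S+3K+2.13)-\min(1.14K^2,\;0.62\nu).$$
Since $K\ge3$, the right-hand side is at least
$$\frac{5.75K^2}{(1+x)^2}-5.43K-\min(1.14K^2,\;0.62\nu).$$

If $x\le\frac38$, this is at least $(3.04-1.81-1.14)K^2>0$.

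If $x\ge\frac38$, then $0.62\nu\le1.66K$. Also $(1+x)^2\le\frac45K$, because $x\le\frac6{11}$ for $K=3$ and $x<1$ for $K\ge5$. The expression is then at least $(7.18-5.43-1.66)K>0$.

**Step 4: the inequality $g-A_+-A_--B>0$.** On $0\le\theta\le\frac12$ we have $\frac43-2(1-\theta)^{1/2}+\frac43(1-\theta)^{3/2}\ge0.39$. Use (15) and (16), together with $B\le T_0$ and $T_\pm\le T_0$. For $\nu\ge5.5$ we get
$$\frac{g-A_+-A_--B}u\ge2.45\nu-2\,\mathrm{arsinh}(8\nu)-\frac{5.9}\nu>0 .$$

Steps 3 and 4 prove the Proposition for $\ell=1$.

### C. Higher multipoles: $\ell\ge2$

In this subsection $g$, $A_\pm$ and $B$ are measured in units of $2m_N$. Then $g=1+\delta$ with $\delta=T_0/(2m_N)$. By Lemma 2 and (1), $\delta<0.1$ for $N\ge3$ and $\delta\le0.065$ for $N\ge5$. Equations (2)–(4) give
$$A_-\le\frac1{2\ell+1}+\delta .$$

If $K=0$, then $A_+=A_-=B$, and $g-3A_-\ge\frac25-2\delta>0$.

If $K\ge1$, then $N\ge5$. The function $h_N'^2+(2\nu-r^2)h_N^2$ is nonincreasing, so
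$$2\nu h_N^2\le h_N'(0)^2+r^2h_N^2,\qquad h_N'(0)^2=\frac8{\pi^2m_N}.$$
By a theorem of Szász [12], $\max_rh_L^2$ is nonincreasing in $L$. Hence $h_N^2\le\max_rh_1^2=4/(e\sqrt\pi)$. Multiply the displayed inequality by $v_P^2/r^2$ and integrate. With (1) and (3), this gives
$$A_+\le\frac{2.01}{2\ell+1}+\frac{0.463}{\sqrt\nu}.$$

For $\ell\ge3$ we have $A_+\le0.485$ and $A_-\le0.208$. Therefore $|B|\le\sqrt{A_+A_-}\le0.318$, and
$$g-A_+-A_--|B|\ge1-\tfrac17-0.485-0.318>0 .$$

For $\ell=2$ the integer $K\ge2$ is even, and (2)–(4) give $0\le B\le\frac15\frac{\nu-2}{\nu+2}+\delta$. Thus
$$g-A_+-A_--|B|\ge0.198-\delta-\Big(\frac{0.463}{\sqrt\nu}-\frac{0.8}{\nu+2}\Big).$$
For $\nu\ge5.5$ the expression in parentheses is at most $0.463\nu^{-1/2}-0.58\nu^{-1}\le0.093$. The right-hand side is therefore positive.

This completes the proof of the Proposition, and with it the proof of the Theorem. ∎

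## V. Conclusions and Future Challenges

We have proved that an isotropic 3D condensate supports spectrally stable states with any prescribed number of concentric dark shells, for repulsive and attractive interactions alike. The stability of the single shell near the linear limit, reported in Ref. [4], is the case $n=1$.

The proof also indicates why 3D differs from 1D. The weight $r^{-2}$ makes the trap center dominate the overlap integrals, and the core terms have the stabilizing sign. For $\ell=0,1$ their margin is small, of relative order $K^2/\nu^2$. For small $K$ and large $\nu$, the available bound on each bulk term, of relative order $\nu^{-1}\log\nu$, is much larger than this margin. The cancellation (8) is what brings the total below it.

Several questions remain open. We have not estimated $\epsilon_n$, and we do not claim that it is uniform in $n$. It would be useful to locate the first instability of each branch, as was done numerically for $n=1$ in Ref. [4]. Our result is also spectral only. The states carry negative-energy modes, and their long-time nonlinear stability is a separate problem.

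## Appendix: Bounds on the weights

We prove Lemma 3. With $C=2\sqrt2\,\pi^{-3/2}$,
$$W_j=C\binom Nj\int_1^\infty\frac{d\tau}{\tau^{N+1}\sqrt{\tau^2-1}}\int_1^\tau\frac{(\sigma-1)^j\,d\sigma}{(1+\sigma)^{3/2}}=\int_0^1\mathcal W\,\mathsf B_j\,dX .$$
In the last expression $X=1-1/\sigma$, $\mathsf B_j=\binom NjX^j(1-X)^{N-j}$, and
$$\mathcal W=\frac{C\sigma^2}{(1+\sigma)^{3/2}}\int_1^\infty\frac{y^{-N-1}\,dy}{\sqrt{\sigma^2y^2-1}} .$$

**Monotonicity.** Let $\langle\cdot\rangle$ denote the average over $y$ with this last integrand as weight. Then
$$\sigma\partial_\sigma\log\mathcal W=\frac{2-\sigma}{2(1+\sigma)}-\Big\langle\frac1{\sigma^2y^2-1}\Big\rangle .$$
The weight is $y^{-N-2}$ times a decreasing function, so $\langle y^2\rangle\le\frac{N+1}{N-1}\le2$. By Jensen's inequality, the average above is at least $1/(2\sigma^2-1)$. This exceeds the first term for all $\sigma\ge1$. Hence $\mathcal W$ is decreasing.

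Two consequences follow. First, $W_{j+1}\le W_j$, because the Beta densities $(N+1)\mathsf B_j$ are stochastically increasing in $j$. Second, Chebyshev's integral inequality gives
$$\int_0^1X\,\mathcal W\,\mathsf B_j\,dX\le\frac{j+1}{N+2}\,W_j .\tag{A1}$$

**Lower bound.** Let $j<N$. The derivative of $(\sigma-1)^{j+1}(1+\sigma)^{-1/2}$ is
$$\big[J(\sigma-1)^{j+1}+2(j+1)(\sigma-1)^j\big](1+\sigma)^{-3/2}.$$
Integrating this identity, and then substituting $\tau=1/(1-X)$, we find
$$JW_{j+1}+2(N-j)W_j=C\binom N{j+1}\int_0^1\frac{X^{j+1/2}(1-X)^{N-j-1/2}}{2-X}\,dX .$$
The left side is at most $(2\nu-J)W_j$. On the right, use $2\sqrt{1-X}/(2-X)\ge1-X^2$ and evaluate the Beta integrals:
$$\Big(1-\frac{X_j}2\Big)\varphi_j\ge\frac{\sqrt\nu\,N!}{\Gamma(N+\frac32)}\Big[1-\frac{(J+1)(J+2)}{(\nu+1)(\nu+2)}\Big].$$
For $j=N$ the bracket vanishes, so this holds trivially. Since $\Gamma(y+\frac12)\le\sqrt y\,\Gamma(y)$, the prefactor is at least $\sqrt{\nu/(\nu+\frac12)}\ge1-\frac1{4\nu}$. This proves the first bound of the lemma.

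**Upper bound.** The derivative of $(\sigma-1)^{j+1}(1+\sigma)^{-3/2}$ is
$$\Big[j+1-\frac32\,\frac{\sigma-1}{\sigma+1}\Big](\sigma-1)^j(1+\sigma)^{-3/2}.$$
Integrate this identity, and use $\frac{\sigma-1}{\sigma+1}\le X$ together with (A1):
$$\frac{(j+1)\nu}{N+2}\,W_j\le\frac C4\binom Nj\int_0^1X^{j+1/2}(1-X)^{N-j}\,\frac{4\sqrt{1-X}}{(2-X)^2}\,dX .$$
From $\sqrt{1-X}\le1-\frac X2-\frac{X^2}8$ we obtain
$$\frac{4\sqrt{1-X}}{(2-X)^2}\le1+\frac X2+\frac{X^2}8 .$$
Evaluating the Beta integrals gives
$$\varphi_j\le\frac{\sqrt\nu\,\Gamma(N+3)}{(N+1)\Gamma(N+\frac52)}\Big[1+\frac{J+1}{2(\nu+2)}+\frac{(J+1)(J+2)}{8(\nu+2)(\nu+3)}\Big].$$
The prefactor is at most $\sqrt{\nu(\nu+2)}/(\nu+\frac12)\le1+\frac1{2\nu}$. Hence
$$\varphi_j\le1+\frac1{2\nu}+\frac{J+1}{2\nu}+\frac{J^2+3J+2-6(J+1)}{8\nu(\nu+2)}\le1+\frac1\nu+\frac{X_j}2+\frac{X_j^2}8 .\qquad∎$$
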